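\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alb}{\mathrm{Alb}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{On semiample cotangent bundles which are not big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold such that $\oo_{\PP(\Omega^1_X)}(m)$ is base point free for all large $m$. We show that if $\Omega^1_X$ is not big, then $X$ has a nonzero holomorphic $1$-form, and hence infinite fundamental group, even when $X$ is of general type. More precisely, the ring of symmetric differentials of $X$ is a polynomial ring in $1$-forms over a ring of maximal dimension coming from the base of a fibration, whose fibres have maximal Albanese dimension. In particular, such a surface of general type has $c_1^2>c_2$ unless it is immersed in an abelian threefold. The proof rests on a result about semiample vector bundles mapping to a bundle of holomorphic forms.
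\end{abstract}

\section{Introduction}

Esposito and Mistretta \cite{EM} ask when the presence of many symmetric differentials forces the fundamental group of a compact complex manifold $X$ to be infinite. Semiampleness of $\Omega^1_X$ is not enough, as there are simply connected manifolds with ample cotangent bundle (cf.\ \cite{BD}). They propose to exclude manifolds of general type, and they settle the case of Kodaira dimension $0$, extending work of Fujiwara \cite{Fw}. For projective manifolds their conjecture follows from H\"oring's structure theorem \cite{H13}. Combined with the recent preprint \cite{OA} on abundance, that theorem applies to all projective manifolds with nef cotangent bundle.

These results exploit a lack of positivity of the \emph{determinant} of $\Omega^1_X$, so they say nothing about manifolds of general type. Yet $\Omega^1_X$ can fail to be big while its determinant is ample, as it does for a smooth ample surface in an abelian threefold. The invariant which sees this is the dimension of Sakai's ring \cite{Sa}
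\[
R(X)=\bigoplus_{m\geqslant 0}H^0(X,\Sym^m\Omega^1_X).
\]
It has been studied for subvarieties of abelian varieties \cite{De}, and recently for surfaces of nonpositive Kodaira dimension \cite{GLX} and surfaces for which it is extremal \cite{BOR}.

Here we describe all the ways in which $\Omega^1_X$ can fail to be big, under the following form of semiampleness. No $1$-forms are assumed to exist.

\begin{definition}
A vector bundle $E$ is \emph{eventually free} if $\oo_{\PP(E)}(m)$ is base point free for all large $m$, or equivalently for two coprime positive values of $m$.
\end{definition}

Ample bundles and globally generated bundles are eventually free, and the property passes to direct sums, quotients and pull-backs. If $\dim X=n$ and $\Omega^1_X$ is eventually free, we call $d(X)=2n-\dim R(X)$ the \emph{defect} of $X$. It vanishes exactly when $\Omega^1_X$ is big, by which we mean that $\oo_{\PP(\Omega^1_X)}(1)$ is big.

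\begin{theorem}\label{structure}
Let $X$ be a compact K\"ahler manifold with eventually free cotangent bundle. There are a subtorus $B\subseteq\Alb(X)$ of dimension $b$, and a dominant meromorphic map $h\colon X\dashrightarrow Y$ to a projective manifold, with irreducible general fibre $F$, such that:
\begin{enumerate}
\item The Albanese map is generically finite on $F$ and sends $F$ into a translate of $B$.
\item The subring $R_Y\subseteq R(X)$ of pull-backs of meromorphic symmetric differentials on $Y$ has dimension $2\dim Y$.
\item $R(X)=R_Y[\alpha_1,\dots,\alpha_b]$ is a polynomial ring in holomorphic $1$-forms $\alpha_i$, which induce a basis of the $1$-forms of $B$.
\end{enumerate}
In particular $d(X)=2\dim F-b$.
\end{theorem}

\begin{corollary}\label{dichotomy}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $\Omega^1_X$ is eventually free, then the Albanese image of $X$ has dimension at least $d(X)$. Thus $\Omega^1_X$ is big if $b_1(X)=0$.
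\item If $\Omega^1_X$ is not big, and becomes eventually free on a finite \'etale cover, then $\pi_1(X)$ is infinite.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{immersion}
Let $X$ be a projective manifold of dimension $n$ with eventually free cotangent bundle.
\begin{enumerate}
\item Suppose that $X$ has Picard number one. Then $\Omega^1_X$ is not big if and only if the Albanese map is an immersion and $\dim\Alb(X)<2n$.
\item Suppose that $X$ is a surface of general type. Then $c_1^2\geqslant c_2$, with equality if and only if the Albanese map is an immersion and $\dim \Alb(X)=3$.
\end{enumerate}
\end{corollary}

The $1$-forms come from a statement on arbitrary vector bundles. Let $\pi\colon V\to X$ be the total space of $E^*$, and let $R(E)=\bigoplus_m H^0(X,\Sym^mE)$. If $E$ is eventually free, the natural map $V\to\Spec R(E)$ is proper. Let $L$ be its general fibre.

\begin{theorem}\label{bundles}
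Let $E$ be an eventually free vector bundle on a compact K\"ahler manifold $X$. Then $R(E)$ is a polynomial ring $R'[s_1,\dots,s_g]$ over a graded subring, with $g\geqslant0$ and $s_i\in H^0(X,E)$, in such a way that the following holds. For every $j\geqslant1$ and every morphism $\varphi\colon E\to\Omega^j_X$, the global forms $\varphi(s_1),\dots,\varphi(s_g)$ generically span the image of $\pi^*E|_L\to\Omega^j_L$.
\end{theorem}

Eventual freeness is stronger than weak semiampleness in the sense of \cite{EM}, which requires only one value of $m$. The results above are false as stated for weakly semiample bundles, and we do not know whether they become true on a finite \'etale cover. Nor do we prove anything on the opposite implication, Esnault's conjecture (cf.\ \cite{BKT}).

The proof has two ingredients. First, differentiating a function on $V$ along the fibres of $\pi$ produces a holomorphic form on $L$, whose Hodge norm is plurisubharmonic. This is an elementary case of the negativity of Kodaira--Spencer kernels of Griffiths and Zuo \cite{Zu}. Second, we turn the resulting positivity into derivations of $R(E)$ of degree $-1$. That step is close to H\"oring's Kobayashi--Ochiai theorem for foliations \cite{H14}, from which we take the idea of using adjoint bundles on the leaves. It also uses the graph construction of Bogomolov--McQuillan \cite{BM} and Bost \cite{Bo}, and an argument of Mori--Sumihiro \cite{MS} and Wahl \cite{Wa}.

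Section \ref{notation} fixes notation and lists the results we quote. Section \ref{vb} proves Theorem \ref{bundles}. Section \ref{cot} deals with the cotangent bundle, and Section \ref{final} contains examples and a question.

\section{Notation and previous results}\label{notation}

\subsection{The cone of a semiample bundle}

Manifolds are connected, and $\PP(E)$ parametrizes rank one quotients. Let $E$ be eventually free and nonzero. We view $R=R(E)$ as the ring of holomorphic functions on $V$ which are polynomial on the fibres of $\pi$. As the section ring of a semiample line bundle, it is a finitely generated normal domain with $R_0=\CC$. The map
\[
f\colon V\longrightarrow Q=\Spec R
\]
is proper, surjective and $\CC^*$-equivariant, with connected fibres. A compact analytic subset of a vector space is finite. So $\pi$ is finite on the fibres of $f$, and $f$ is finite on the fibres of $\pi$.

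Let $0\in Q$ be the vertex. We denote by $Q^\circ$ the set of smooth points of $Q\setminus\{0\}$ over which $f$ is a submersion, by $L_z$ the fibre over $z\in Q^\circ$, and by $d$ its dimension. For $E=\Omega^1_X$ we have $d=d(X)$.

Eventual freeness means:
\begin{equation}\tag{$*$}\label{free}
\text{for all large $m$, the only common zero of $R_m$ in $Q$ is $0$.}
\end{equation}
Put $S=\Proj R$. By \eqref{free}, near each point of $Q\setminus\{0\}$ there is an invertible homogeneous function of degree $1$. Hence $H=\oo_S(1)$ is an ample \emph{line bundle}, and $Q\setminus\{0\}$ is the complement of the zero section in $H^{-1}$.

Let $\cA$ be the reflexive sheaf on $S$ of $\CC^*$-invariant vector fields on $Q\setminus\{0\}$. On the smooth locus, sections of $\cA^*\otimes H$ are homogeneous $1$-forms of degree $1$. If $\dim R\geqslant2$, then by normality $H^0(S,\cA\otimes H^{-1})$ is the space of derivations of $R$ of degree $-1$.

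\subsection{Previous results}

We use the following known facts.

\begin{enumerate}
\item[(a)] Let $S$ be a normal polarized variety, and let $C$ be a curve cut out by successive general hypersurfaces of sufficiently large degrees ($C=S$ if $\dim S=1$). The Harder--Narasimhan filtration of a given reflexive sheaf restricts to the Harder--Narasimhan filtration on $C$ \cite{Fl}. Moreover, all sections over $C$ of a given reflexive sheaf extend to $S$, by the Enriques--Severi--Zariski lemma.

\item[(b)] If $G$ is an ample vector bundle on a smooth projective curve, then $\oo_{\PP(G^*)}(1)$ is not pseudoeffective \cite[IV.3]{Na}.

\item[(c)] If a Hermitian vector bundle $G$ on a projective manifold $W$ is Nakano semipositive, and Nakano positive on a dense open set, then $H^1(W,K_W\otimes G)=0$ \cite{GR}.

\item[(d)] Let $A$ be a nef and big line bundle on a projective manifold $W$ of dimension $g$. If $H^0(W,K_W\otimes A^k)=0$ for $1\leqslant k\leqslant g$, then $A$ is the pull-back of $\oo(1)$ by a birational morphism $W\to\PP^g$ \cite[Theorem 2.2]{Fj}.
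\end{enumerate}

\section{Eventually free vector bundles on compact K\"ahler manifolds}\label{vb}

\subsection{Derivations of negative degree}

This subsection uses only that $R$ is a normal graded domain of finite type with $R_0=\CC$ which satisfies \eqref{free}.

\begin{lemma}\label{growth}
Let $\gamma\colon\CC\to Q$ be a nonconstant polynomial map. Every finite set of homogeneous generators of $R$ of positive degrees contains an element $s$ with $\deg(s\circ\gamma)\geqslant\deg s$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be the maximum of $\deg(s\circ\gamma)/\deg s$ over the generators. Sending $s\in R_m$ to the coefficient of $\tau^{m\delta}$ in $s(\gamma(\tau))$ defines a point of $Q\setminus\{0\}$. At this point $R_m$ vanishes unless $m\delta$ is an integer. By \eqref{free}, $\delta$ is an integer.
\end{proof}

\begin{lemma}[cf.\ \cite{MS,Wa}]\label{split}
Let $\xi_1,\dots,\xi_g$ be a basis of the derivations of $R$ of degree $-1$, and let $R'$ be their common kernel. Then $R=R'[s_1,\dots,s_g]$ is a polynomial ring, with $s_i\in R_1$ and $\xi_i=\partial/\partial s_i$.
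\end{lemma}

\begin{proof}
Let $\xi\neq0$ be a derivation of degree $-k<0$. It is locally nilpotent, and on any of its orbits a function $s\in R_m$ is a polynomial of degree at most $m/k$. By Lemma \ref{growth} we have $k=1$, and $\xi^m s\neq0$ for some $s\in R_m$ with $m>0$. Thus $\xi$ does not kill $\xi^{m-1}s\in R_1$.

It follows that the $\xi_i$ commute, since their brackets have degree $-2$. It also follows that there are $s_i\in R_1$ with $\xi_i(s_k)=\delta_{ik}$. Taylor expansion in the $s_i$ gives the claim.
\end{proof}

\begin{proposition}\label{cone}
Suppose $\dim R\geqslant2$. Let $\cG\subseteq\cA$ be the largest term of the Harder--Narasimhan filtration with respect to $H$ all of whose slopes are at least $\mu(H)$. Then $\cG\otimes H^{-1}$ is generically generated by derivations of $R$ of degree $-1$.
\end{proposition}

\begin{proof}
We may assume that the rank $g$ of $\cG$ is positive. The bracket induces a linear map $\bigwedge^2\cG\to\cA/\cG$. The slopes of its source are at least $2\mu(H)$, and those of its target are less than $\mu(H)$, so it vanishes. Thus $\cG$ defines a $\CC^*$-invariant foliation on $Q$.

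Choose $C$ as in (a), inside the open set where $S$ is smooth and $\cG$ is a subbundle. From now on we restrict $\cG$ and $H$ to $C$, and we put $e=\deg H$. The bundle $\cG\otimes H^{-1}$ is nef. By (a), it suffices to show that it is generically generated by its sections on $C$.

\medskip
\emph{Step 1: the family of leaves.}
Consider pairs $(z,y)$, with $z\in Q$ and $y$ a vector of $H^{-1}|_C$, not both zero. Their quotient by simultaneous scaling is the projective variety
\[
\rho\colon M=\Proj_C\bigl(R\otimes\Sym^\bullet H\bigr)\longrightarrow C .
\]
By \eqref{free}, $A=\oo_M(1)$ is a line bundle. It is $\rho$-ample. It is also semiample, since $R_m$ and $H^0(C,H^m)$ generate $A^m$ for large $m$. The divisor $D=\{y=0\}\cong S\times C$ satisfies
\[
A\cong\oo_M(D)\otimes\rho^*H ,
\]
and $A|_D$ is the pull-back of $\oo_S(1)$.

A nonzero vector $y$ is also a point of $Q$. So $\rho$ has the section $\sigma=\{[(y,y)]\}$, which misses $D$ and satisfies $A|_\sigma=H$. The choice of $y$ identifies the corresponding fibre of $M\setminus D$ with $Q$, and its point on $\sigma$ with $y$. The germs of leaves through these points form a germ of submanifold of dimension $g+1$ along $\sigma$, in which $\sigma$ has normal bundle $\cG$. Let $W\subseteq M$ be its Zariski closure.

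Filter sections on $W$ by their order of vanishing along $\sigma$ in this germ. The slopes of $\Sym^k\cG^*\otimes H^m$ are at most $(m-k)e$, hence
\begin{align*}
h^0(W,A^m)&\leqslant\sum_{k\geqslant 0} h^0(C,\Sym^k\cG^*\otimes H^m)\\
&\leqslant\sum_{k=0}^m\binom{k+g-1}{g-1}\bigl((m-k)e+1\bigr)
=\frac{e\,m^{g+1}}{(g+1)!}+O(m^g).
\end{align*}
On the other hand, let $w=\dim W$ and let $W_c$ be a general fibre. Then
\[
A^w\cdot W=A^{w-1}\cdot D\cdot W+e\,A^{w-1}\cdot W_c\geqslant e ,
\]
because $A$ is nef and $A^{w-1}\cdot W_c$ is a positive integer. Asymptotic Riemann--Roch now gives
\begin{equation}\label{degrees}
w=g+1,\qquad A^g\cdot W_c=1,\qquad A^g\cdot D\cdot W=0 .
\end{equation}
In particular $W_c$ is irreducible, so it is the closure of a leaf.

\medskip
\emph{Step 2: the normalization of $(W_c,A)$ is $(\PP^g,\oo(1))$.}
The germ of Step 1 is a smooth branch of $W$, so it lifts isomorphically to the normalization. Resolve the normalization away from the lifted section, which we still call $\sigma$. We obtain $\rho\colon\widetilde W\to C$, on which $A$ is semiample and big.

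Suppose that $\mathcal V=\rho_*(K_{\widetilde W/C}\otimes A^k)$ is nonzero for some $1\leqslant k\leqslant g$. The lowest Taylor coefficient along $\sigma$ gives, for some $l\geqslant0$, a nonzero morphism
\[
\mathcal V\longrightarrow G^*,\qquad G=\Sym^l\cG\otimes\det\cG\otimes H^{-k}.
\]
By Serre duality and the Leray spectral sequence,
\[
0\neq H^1(C,K_C\otimes\mathcal V\otimes G)\subseteq H^1(\widetilde W,K_{\widetilde W}\otimes A^k\otimes\rho^*G).
\]
But $G$ is nef, as $k\leqslant g$. It is therefore a successive extension of stable bundles $G_i$ of nonnegative degree. By \cite{NS}, each $G_i$ has a metric whose curvature is a semipositive form times the identity. So (c) applies to $A^k\otimes\rho^*G_i$, and the last group vanishes. This contradiction shows that $\mathcal V=0$. The claim follows from (d), since $A$ is ample on $W_c$.

\medskip
\emph{Step 3: all the leaves have the same directions at infinity.}
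Fix a point of $C$, with local ring $\oo$ and fraction field $K$, and a generator $y$ of $H^{-1}$ over $\oo$. By Step 2 the normalization of the generic fibre of $W$ is $\PP^g_K$, and $D$ cuts out a hyperplane in it. Taking $\sigma$ as origin in the complement, we get a morphism
\[
\gamma\colon\mathbb A^g_K\longrightarrow Q_K,\qquad \gamma(0)=y,\qquad \deg(s\circ\gamma)\leqslant m\quad\text{for } s\in R_m .
\]
Its differential at $0$ is an isomorphism onto the tangent space of the leaf.

The degree $m$ parts of the polynomials $s\circ\gamma$ define a finite graded morphism $\gamma_\infty\colon\mathbb A^g_K\to Q_K$. The induced map $\PP^{g-1}_K\to S_K$ pulls the line bundle $\oo_S(1)$ back to $\oo(1)$, so it has degree one onto its image. Hence $\gamma_\infty$ is the normalization of its image.

By the last equality in \eqref{degrees}, the projection of $D\cap W$ to $S$ has dimension at most $g-1$. Therefore the image of $\gamma_\infty$ is $Z_K$, for a fixed cone $Z\subseteq Q$ defined over $\CC$. The normalization of $Z$ becomes an affine space with its standard grading over $K$, so it is one already over $\CC$. Fix such a normalization $\nu\colon\CC^g\to Z$. There are then unique linear coordinates $u_1,\dots,u_g$ on $\mathbb A^g_K$ in which $\gamma_\infty=\nu$.

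Replacing $y$ by $ty$ replaces $\gamma(u)$ by $t\cdot\gamma(u/t)$. So the vectors $\partial\gamma/\partial u_i(0)$ define rational sections of $\cG\otimes H^{-1}$, independent of $y$, which generate it generically.

\medskip
\emph{Step 4: these sections have no poles.}
Let $s$ run through a finite set of homogeneous generators of $R$. Write
\[
s\circ\gamma=s^{(0)}+s^{(1)}(u)+\dots+s^{(m)}(u),\qquad m=\deg s,
\]
with $s^{(k)}$ homogeneous of degree $k$. Here $s^{(0)}=s(y)\in\oo$, and $s^{(m)}=s\circ\nu$ has constant coefficients.

Suppose that some coefficient has a pole. Let $a>0$ be the maximum, over all $s$ and all $k\geqslant 1$, of the pole order of $s^{(k)}$ divided by $k$. After a ramified extension of $\oo$, choose an element $t$ of order $a$. Then $\gamma(tu)$ is regular, and its reduction is a nonconstant polynomial map $\bar\gamma\colon\CC^g\to Q$. The terms $t^ms^{(m)}$ reduce to zero, so $\deg(s\circ\bar\gamma)<\deg s$ for every generator $s$. Restricting to a general line contradicts Lemma \ref{growth}.
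\end{proof}

\subsection{The Hodge seminorm}

Let $\omega$ be a K\"ahler form on $X$, and let $\varphi\colon E\to\Omega^j_X$ be a morphism with $1\leqslant j\leqslant d$. Let $\eta$ be a holomorphic $1$-form on an open set $U\subseteq Q^\circ$. The restriction of $f^*\eta$ to the vertical tangent bundle $\pi^*E^*$ is a section of $\pi^*E$. Applying $\varphi$ and pulling back by $\pi$, we get a holomorphic $j$-form
\[
\lambda(\eta)\in H^0\bigl(f^{-1}(U),\Omega^j_V\bigr).
\]
The map $\lambda$ is $\oo_U$-linear, and $\lambda(ds)=\pi^*\varphi(s)$ for $s\in R_1$. For a covector $\eta$ at $z\in Q^\circ$ put
\[
N(\eta)^2=\int_{L_z}i^{j^2}\,\lambda(\eta)\wedge\overline{\lambda(\eta)}\wedge\pi^*\omega^{d-j}.
\]
As $\pi$ is finite on $L_z$, we have $N(\eta)=0$ if and only if $\lambda(\eta)$ restricts to the zero form on $L_z$.

\begin{lemma}\label{psh}
The function $N$ defines a seminorm on $\cA^*\otimes H$ over $Q^\circ/\CC^*$. Its logarithm is plurisubharmonic on the total space, or identically $-\infty$. It is locally bounded over the whole smooth locus of $S$.
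\end{lemma}

\begin{proof}
For any holomorphic $j$-form $\lambda$ we have
\[
i\partial\bar\partial\bigl(i^{j^2}\lambda\wedge\bar\lambda\wedge\pi^*\omega^{d-j}\bigr)
=i^{(j+1)^2}\,\partial\lambda\wedge\overline{\partial\lambda}\wedge\pi^*\omega^{d-j},
\]
which is nonnegative on every submanifold of dimension $d+1$. Take coordinates $z_a$ on $U$. Apply the identity to $\lambda=\sum c_a\lambda(dz_a)$, with the $c_a$ as additional variables, and integrate along the fibres of $f$. This shows that $N^2$ is plurisubharmonic on the total space of $\Omega^1_{Q^\circ}$. Since $N$ is homogeneous in $\eta$, the same is true of $\log N$.

Let $s\in R_m$. Its vertical derivative is homogeneous of degree $m-1$, and scaling $L_z\to L_{tz}$ commutes with $\pi$. Thus
\[
N(ds)(tz)=|t|^{m-1}N(ds)(z).
\]
So the seminorm of a homogeneous $1$-form of degree $1$ is $\CC^*$-invariant, and $N$ descends to $\cA^*\otimes H$.

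Finally, $\lambda(ds)$ is a holomorphic section of $\pi^*\Omega^j_X$ on all of $V$, and $f$ is proper. For $z$ in a bounded subset of $Q$, the number $N(ds)^2(z)$ is therefore at most a constant times $\int_{L_z}\pi^*\omega^d$, which does not depend on $z\in Q^\circ$. The forms $ds$ generate the cotangent bundle of the smooth locus, so $N$ is locally bounded there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Take $R=R'[s_1,\dots,s_g]$ as in Lemma \ref{split}. We claim that
\begin{equation}\label{vanish}
\lambda(dq)|_{L_z}=0\qquad\text{for all } q\in R',\ z\in Q^\circ .
\end{equation}
This is clear if $j>d$. It is also clear if $\dim R=1$, as then $R=\CC[s_1]$ and $R'=\CC$.

Otherwise let $\cG^\perp\subseteq\cA^*$ be the annihilator of $\cG$. By the definition of $\cG$ and by (a), the bundle $G=(\cG^\perp\otimes H)|_C$ is ample on a general curve $C$. Suppose that $N$ is not identically zero on $G$. By Lemma \ref{psh}, $\log N$ extends to a plurisubharmonic function on the total space of $G$. It defines a semipositive singular metric on $\oo_{\PP(G^*)}(1)$, contradicting (b).

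So $N$ vanishes on $\cG^\perp\otimes H$ over a dense set. For $q\in R'$, the form $dq$ annihilates $\cG$ by Proposition \ref{cone}. This proves \eqref{vanish}, by continuity.

At a general point $v\in V$, the map $df$ is injective on the vertical tangent space, because $f$ is finite on the fibres of $\pi$. Hence the vertical derivatives of the elements of $R'$ and of $s_1,\dots,s_g$ span $E_{\pi(v)}$. By \eqref{vanish}, only the $s_i$ contribute to the image in $\Omega^j_L$.
\end{proof}

\section{The cotangent bundle}\label{cot}

Now $E=\Omega^1_X$, $j=1$ and $\varphi$ is the identity, so that $V$ is the tangent bundle of $X$. For a tangent vector $w$ to $V$, let $Jw$ be the vertical vector at the same point which corresponds to $\pi_*w$. Then $J^2=0$, the image of $J$ is the vertical tangent space, and $\lambda(\eta)=f^*\eta\circ J$.

In local coordinates $(x,v)$ we have $\lambda(dq)=\sum(\partial q/\partial v_a)\,dx_a$. The symmetry of the second derivatives in $v$ gives
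\begin{equation}\label{symmetry}
\bigl(d\lambda(dq)\bigr)(Jw,w')=\bigl(d\lambda(dq)\bigr)(Jw',w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{structure}]
\emph{Step 1: the torus.}
Let $B$ be the image of $\Alb(L_z)\to\Alb(X)$. It is determined by the map on first homology, so it does not depend on $z\in Q^\circ$. A $1$-form on $X$ vanishes on $L_z$ if and only if it vanishes on $B$.

By \eqref{vanish}, the elements of $R'_1$ vanish on $B$. After a linear change, we may therefore assume that the forms $\alpha_i=s_i$ with $i\leqslant b$ induce a basis of the $1$-forms of $B$, and that the other $s_i$ vanish on $B$. Put
\[
R''=R'[s_{b+1},\dots,s_g],\qquad Q''=\Spec R''.
\]
Then $R=R''[\alpha_1,\dots,\alpha_b]$ and $Q=Q''\times\CC^b$. Let $f''\colon V\to Q''$ be the induced map, and let $\xi_1,\dots,\xi_b$ be the coordinate vector fields of $\CC^b$.

\medskip
\emph{Step 2: $J$ descends to $Q''$.}
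Let $q\in R''$ be homogeneous. The form $\lambda(dq)$ vanishes on the fibres $L_z$, which are compact and connected. So $\lambda(dq)=f^*\theta_q$ for a $1$-form $\theta_q$ on $Q^\circ$. This form is rational, since its pull-back is homogeneous and holomorphic on $V$.

For $w$ tangent to $L_z$ we have
\[
df(Jw)=\sum_{i\leqslant b}\alpha_i(\pi_*w)\,\xi_i .
\]
The $\alpha_i$ are linearly independent on $L_z$, so these vectors span $\langle\xi_1,\dots,\xi_b\rangle$ as $w$ runs through the tangent bundle of $L_z$. Now $f^*\theta_q(Jw)=dq(J^2w)=0$. Moreover, by \eqref{symmetry}, for any $w'$,
\[
f^*d\theta_q(Jw,w')=f^*d\theta_q(Jw',w)=0,
\]
because $df(w)=0$. Thus $\theta_q$ and $d\theta_q$ are killed by contraction with each $\xi_i$, and $\theta_q$ is pulled back from $Q''$. The derivation $q\mapsto\theta_q$ therefore defines a rational endomorphism $J''$ of the tangent bundle of $Q''$, with
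\begin{equation}\label{descent}
df''\circ J=J''\circ df'' .
\end{equation}

\medskip
\emph{Step 3: the fibration.}
By \eqref{descent}, for general $x\in X$ the variety $f''(T_xX)$ has tangent space $\operatorname{Im}J''$ at its general point. These varieties cover a dense open subset of $Q''$. So $\operatorname{Im}J''$ is a foliation with algebraic leaves.

Let $\psi\colon Q''\dashrightarrow Y$ be the rational map to a smooth projective model of its space of leaves. The composition $\psi\circ f''$ is constant on the general fibre of $\pi$, hence
\[
\psi\circ f''=h\circ\pi
\]
for a dominant meromorphic map $h\colon X\dashrightarrow Y$. Its general fibre $F$ is irreducible, since those of $\psi$ and $f''$ are. At a general point of $V$ we have $\ker d(\psi f'')=\operatorname{Im}J+\ker df''$, and so
\[
\ker dh=\pi_*(\ker df'').
\]

By \eqref{descent}, any $q\in R''_m$ has zero vertical derivative in the directions of $\ker dh$. Pass to a resolution of $h$. Along its general fibre, $q$ is then a holomorphic section of the trivial subbundle $h^*\Sym^m\Omega^1_Y$, so it is constant. This shows that $R''\subseteq R_Y$, and in particular $\dim R''\leqslant2\dim Y$.

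\medskip
\emph{Step 4: $R''=R_Y$ has dimension $2\dim Y$.}
For general $z$, the map $\psi\circ f''$ is a holomorphic submersion near $L_z$, and it is constant on $L_z$. Hence
\begin{equation}\label{holo}
\text{$h$ is a holomorphic submersion near $\pi(L_z)$, and is constant on $\pi(L_z)$.}
\end{equation}
So $v\mapsto dh(v)$ maps the compact manifold $L_z$ holomorphically to a single tangent space of $Y$, and is constant.

Let $k$ be the pull-back by $dh$ of a rational function on the tangent bundle of $Y$. We have just seen that $k$ descends to $Q$. Its vertical derivative vanishes in the directions of $\ker dh$, so
\[
0=\lambda(dk)|_{L_z}=\sum_{i\leqslant b}\xi_i(k)(z)\,\pi^*\alpha_i|_{L_z}.
\]
Therefore $\xi_i(k)=0$ for all $i$, and $k$ descends to $Q''$. This gives $R_Y\subseteq R''$ and $\dim R''\geqslant2\dim Y$, proving (2) and (3).

\medskip
\emph{Step 5: the fibres.}
At a general point of $F$, the elements of $R_Y$ of positive degree vanish on the tangent space of $F$. By base point freeness, $\alpha_1,\dots,\alpha_b$ cannot all vanish on a nonzero vector of this space. So the Albanese map is generically finite on $F$. The $1$-forms vanishing on $B$ are those of $R''_1$, and they vanish on $F$. So $F$ is sent into a translate of $B$, proving (1). Finally,
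\[
d(X)=2n-(2\dim Y+b)=2\dim F-b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Since $\dim F\leqslant b$, we have $d(X)\leqslant\dim F$. The Albanese image has dimension at least $\dim F$, which gives (1). For (2), apply (1) to the cover, whose cotangent bundle is again not big.
\end{proof}

\begin{proof}[Proof of Corollary \ref{immersion}]
If the Albanese map is an immersion, then $R(X)$ is finite over the subring generated by the $1$-forms. So $\Omega^1_X$ is not big if moreover $\dim\Alb(X)<2n$.

Conversely, suppose $d(X)>0$. If $Y$ is a point, then $R(X)=\CC[\alpha_1,\dots,\alpha_b]$. The $\alpha_i$ then generate $\Omega^1_X$, so the Albanese map is an immersion, and $\dim\Alb(X)=b=2n-d(X)$. We show that $Y$ is a point in both cases.

(1) Otherwise, by \eqref{holo}, a general hyperplane section of $Y$ pulls back to a nonzero effective divisor disjoint from $\pi(L_z)$. This divisor is ample and $\dim\pi(L_z)>0$, a contradiction.

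(2) The number $c_1^2-c_2$ is the top self-intersection of the nef line bundle $\oo_{\PP(\Omega^1_X)}(1)$. So it is nonnegative, and it vanishes exactly when $d(X)>0$. In that case $\dim F>0$. If $Y$ is a curve, then $b=d(X)=1$, and by \eqref{holo} the general fibre $F=\pi(L_z)$ is smooth. As in Step 5, $\alpha_1$ has no zero on $F$. So $X$ is covered by elliptic curves, which is impossible for a surface of general type. Thus $Y$ is a point and $b\leqslant 3$. Finally $b\neq2$, as $X$ is not a torus.
\end{proof}

\section{Final remarks and questions}\label{final}

\subsection{Other bundles of forms}

Theorem \ref{bundles} also applies to subsheaves and exterior powers of $\Omega^1_X$.

\begin{corollary}
Let $X$ be a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}
\item Suppose $b_1(X)=0$. If an eventually free bundle $E$ of rank $r$ is a subsheaf of $\Omega^1_X$, then $\dim R(E)\geqslant2r$.
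\item If $\Omega^j_X$ is eventually free, and the general fibre of $V\to\Spec R(\Omega^j_X)$ has dimension $d\geqslant j$, then $h^0(X,\Omega^j_X)\geqslant\binom dj$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that $\pi$ is generically immersive on $L$. In (1), the map $\pi^*E|_L\to\Omega^1_L$ is zero by Theorem \ref{bundles}. So $d\leqslant n-r$, and $\dim R(E)=n+r-d\geqslant2r$. In (2), the map $\pi^*\Omega^j_X|_L\to\Omega^j_L$ is generically surjective, so global forms generically span $\Omega^j_L$.
\end{proof}

\subsection{Examples and the weakly semiample case}

Let $B$ be an abelian variety of dimension $b\geqslant3$, and let $Y$ have ample cotangent bundle. A smooth ample hypersurface $X\subset B\times Y$ has eventually free cotangent bundle and ample canonical bundle. Its defect is $b-2$, and its fibres over $Y$ are divisors in $B$. So both parts of the ring in Theorem \ref{structure} can occur on a manifold of general type.

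Next, let $X'$ be a smooth symmetric ample surface in an abelian threefold which contains no $2$-torsion point, and put $X=X'/\{\pm1\}$. Then $\Sym^2\Omega^1_X$ is globally generated and $c_1^2=c_2$, but $b_1(X)=0$. Thus Corollary \ref{dichotomy}(1) fails if base point freeness is required for only one $m$. In this example, as for hyperelliptic manifolds, the cotangent bundle becomes eventually free on a finite \'etale cover.

\begin{question}
Let $X$ be a compact K\"ahler manifold whose cotangent bundle is weakly semiample and not big. Does some finite \'etale cover of $X$ have a nonzero holomorphic $1$-form?
\end{question}

The Hodge seminorm is still plurisubharmonic in this generality. What is missing is the integrality provided by \eqref{free}, on which Lemma \ref{growth} and Proposition \ref{cone} depend.

\end{document}
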